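\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\e{\mathrm{e}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sign{\mathop{\rm sign}\nolimits}

\begin{document}

\begin{center}
{\LARGE \bf Kashaev's state sum as a two-form gauge theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The four-dimensional state sum attached by Kashaev to a root of unity is
evaluated on every closed oriented manifold. This proves his conjecture that the
normalized invariant takes only finitely many values. The calculation rests on a
factorization of the admissible colourings into three elementary types. It extends
to cobordisms and yields a unitary equivalence with the abelian two-form gauge
(Crane--Yetter) theory, confirming the identification proposed by Williamson and
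Wang.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

We consider state sums on triangulated oriented four-manifolds in which the
variables sit on the tetrahedra and take values in a finite abelian group. Each
4-simplex imposes two linear constraints and contributes a Gaussian phase. The
model was introduced by Kashaev \cite{K1} for the group $\Z_N$ and a root of unity
$\omega$ of order $N$. He showed that it defines a topological quantum field theory
$\mathrm{M}_\omega$ by checking the Pachner moves. The essential $3$--$3$ move and its
relation to the Yang--Baxter equation are discussed further in \cite{K2}.

The invariant has been computed in \cite{K1} in several examples. With $\chi$ the
Euler characteristic, the combination $N^{3\chi(X)/2}\,\mathrm{M}_\omega(X)$ equals $1$
for $S^4$, $\frac12(3+(-1)^N)$ for $S^2\times S^2$, and a normalized Gauss sum for
$\mathbb{CP}^2$. On this basis Kashaev conjectured that for every closed oriented
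$X$ this combination takes only finitely many values as a function of $\omega$.

The place of the model among the known state sums has been discussed by several
authors. Williamson and Wang \cite{WW} constructed its Hamiltonian version and
argued that it is a special case of the Crane--Yetter--Walker--Wang model
\cite{CY,WaWa}. Chaidez, Cotler and Cui \cite{CCC} conjectured that it is a special
case of their trisection invariants. State sums with linear constraints on the
colours of tetrahedra and with polynomial actions have been studied by Korepanov
and Sadykov \cite{KS}, and the idea of treating such colourings homologically is
present in their work. We know of no earlier proof of the finiteness conjecture or
of the identification proposed in \cite{WW}.

In the present paper both are established. The abelian Crane--Yetter model is a
sum over 2-cocycles, and each 2-cocycle produces an admissible colouring. The
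difficulty is that in general not all colourings arise in this way. We show that
the remaining ones are measured by the first cohomology of certain surfaces, one
for each vertex, and that they decouple from the cocycles. These surfaces separate
the ascending and descending links familiar from piecewise linear Morse theory
\cite{BB}. The argument applies to any ordered triangulation and uses no Pachner
moves.

In Section 2 we define the two state sums, formulate the results and describe the
scheme of the proof. The details are worked out in Section 3 for closed manifolds
and in Section 4 for cobordisms. Standard facts on Gauss sums, on face numbers and
on the two-form theory are collected in the Appendices.

\section{Factorized colourings and two-form gauge theory}

A {\it triangulation} is a finite $\Delta$-complex whose realization is a compact
oriented PL four-manifold $X$ with boundary $Y$, possibly empty. Thus the vertices
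of each simplex are ordered compatibly with the face maps, and the link of a vertex
is a 3-sphere or a 3-ball. We write $f_k$ for the number of $k$-simplices and
$f_k^\circ=f_k(X)-f_k(Y)$. The sign $\epsilon(\sigma)=\pm1$ compares the vertex order of
a 4-simplex with the orientation, and $\int_X c=\sum_\sigma\epsilon(\sigma)\,c(\sigma)$.

Let $A$ be a finite abelian group of order $n$ with a non-degenerate bilinear
pairing $a\cdot a'\in\mathbb{Q}/\Z$, not necessarily symmetric. We put
$\e(t)=\exp(2\pi i t)$. Cochains take values in $A$ unless stated otherwise. If a
simplex is understood, $u_{ijk}$ is the value of the 2-cochain $u$ on the face
spanned by its vertices number $i,j,k$. In this notation
$u\cup u'=u_{012}\cdot u'_{234}$.

A {\it colouring} $x$ is a function on the tetrahedra with values in $A$. Its value
on the face of a 4-simplex opposite to the vertex number $i$ is denoted by $x_i$.
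The colouring is {\it admissible} if on every 4-simplex
\begin{equation}\label{adm}
x_1=x_0+x_2\,,\qquad x_3=x_2+x_4\,.
\end{equation}
The admissible colourings form a group $\K$. The state sum is the following function
of the boundary colouring $y$:
\begin{equation}\label{M}
\mathrm{M}_X(y)=n^{-f_0^\circ-\frac12 f_0(Y)-\frac12 f_4}
\sum_{x\in\K,\ x|_Y=y}\e\big(q(x)\big)\,,\qquad q(x)=\int_X x_4\cdot x_0\,.
\end{equation}
For $A=\Z_N$ and $\e(k\cdot l)=\omega^{kl}$ this is the model $\mathrm{M}_\omega$ of \cite{K1},
that is the contraction of the tensors
$N^{-1/2}\sum\omega^{km}e_k\otimes\bar e_{k+l}\otimes e_l\otimes\bar e_{l+m}\otimes e_m$
and of their conjugates. We have given half weight to the boundary vertices, so that
gluing is plain summation over $y$.

The {\it two-form gauge theory} \cite{KaSe} is a sum over the group $Z^2$ of
2-cocycles with prescribed boundary value $\beta$,
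\begin{equation}\label{Psi}
\Psi_X(\beta)=n^{f_0^\circ-f_1^\circ+\frac12(f_0(Y)-f_1(Y))}
\sum_{b\in Z^2,\ b|_Y=\beta}\e\Big(-\int_X b\cup b\Big)\,.
\end{equation}
For a symmetric pairing it is, up to an Euler characteristic factor, the
Crane--Yetter theory of the pointed category with simple objects $a\in A$ and
braiding $\e(-a\cdot a')$. Both state sums are replaced by their complex conjugates
when the orientation is reversed.

Our first result is that {\it for every triangulated closed $X$ one has
$\mathrm{M}_X=n^{-2\chi(X)}\Psi_X$, or equivalently}
\begin{equation}\label{main}
n^{3\chi(X)/2}\,\mathrm{M}_X=\frac{1}{|H^2(X;A)|^{1/2}}
\sum_{h\in H^2(X;A)}\e\Big(-\int_X h\cup h\Big)\,.
\end{equation}

The second result is the evaluation of this sum in Kashaev's case. Let $\sign X$ be
the signature, $r=\dim H^2(X;\Z_2)$ and $g=N^{-1/2}\sum_{k\in\Z_N}\omega^{k^2}$.
{\it Then}
\begin{equation}\label{values}
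N^{3\chi(X)/2}\,\mathrm{M}_\omega(X)=
\begin{cases}
\bar g^{\,\sign X}, & N \text{ odd},\\[1mm]
2^{r/2}\,\big(\bar g/\sqrt2\big)^{\sign X}, & N\equiv0 \bmod 4,\\[1mm]
2^{r/2}, & N\equiv2 \bmod 4,\ X \text{ spin},\\[1mm]
0, & N\equiv2 \bmod 4,\ X\text{ not spin}.
\end{cases}
\end{equation}
By (\ref{gauss}) there are four possible values of $g$ in each of the first two
lines. {\it Hence for fixed $X$ the left hand side takes at most nine values as
$\omega$ runs over all roots of unity.} This proves the conjecture of \cite{K1}.

The third result concerns the theories as a whole. Each of them assigns to a
triangulated closed 3-manifold $Y$ a state space, the image of the operator of the
cylinder. {\it There are unitary maps $\mathrm{S}_Y$ from the state spaces of $\Psi$ onto
those of $\mathrm{M}$, multiplicative under disjoint union, such that}
\begin{equation}\label{equiv}
\mathrm{M}_X\,\mathrm{S}_Y=n^{-2\chi(X)}\,\mathrm{S}_{Y'}\,\Psi_X
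\end{equation}
{\it for every cobordism $X$ from $Y$ to $Y'$.} Here cobordisms are triangulated with
the standard collars described in Subsection \ref{collars}.

The building blocks of the proof are two operations turning a 2-cochain into a
colouring,
\begin{equation}\label{dd}
(d'u)_{0123}=u_{013}-u_{012}\,,\qquad (d''u)_{0123}=u_{023}-u_{123}\,.
\end{equation}
Their difference is the coboundary, $\delta u=d'u-d''u$. Besides $Z^2$ we need two
groups of 2-cochains obeying truncated cocycle conditions on every tetrahedron,
\begin{equation}\label{Zpm}
Z^-=\{z:\ z_{123}-z_{023}+z_{013}=0\}\,,\qquad
Z^+=\{w:\ w_{023}-w_{013}+w_{012}=0\}\,.
\end{equation}
We shall see that the admissible colourings are exactly those of the
{\it factorized} form
\begin{equation}\label{fact}
x=d'z+d'b+d''w\,,\qquad z\in Z^-,\quad b\in Z^2,\quad w\in Z^+,
\end{equation}
and that in these variables the action splits,
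\begin{equation}\label{split}
q(x)=\int_X z\cup w-\int_X b\cup b+\Theta_Y\,.
\end{equation}
The term $\Theta_Y$ is a sum over the tetrahedra of $Y$ depending only on the
restrictions of $z,b,w$ to $Y$. The sum over $z$ and $w$ then decomposes into
independent sums at the vertices. Only the following is used:
\begin{enumerate}
\item Local relations on a single 4-simplex, which give (\ref{split}).
\item The vanishing of $H^1$ and $H^2$ of a vertex link, which gives (\ref{fact}).
\item Poincar\'e duality on a surface, which evaluates the sum at an interior vertex.
\item The linear relations between the face numbers $f_k$.
\end{enumerate}

\section{Closed manifold case}

Subsections \ref{local} and \ref{level} apply to any compact $X$. The boundary is
assumed to be empty from Subsection \ref{partition} on.

\subsection{Elementary colourings and local relations}\label{local}

First we check that the three terms in (\ref{fact}) are admissible. For any
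2-cochain $u$ the colouring $d'u$ has
$$
x_4=u_{013}-u_{012}\,,\qquad x_2=u_{014}-u_{013}\,,\qquad x_3=u_{014}-u_{012}\,,
$$
so it obeys the second constraint in (\ref{adm}). In the same way $d''u$ obeys the
first one. For a cocycle $d'b=d''b$, and both constraints hold. In the other two
cases the remaining constraint follows from (\ref{Zpm}):
\begin{align*}
x=d'z:&\quad x_0+x_2-x_1=(z_{124}-z_{024}+z_{014})-(z_{123}-z_{023}+z_{013})=0\,,\\
x=d''w:&\quad x_2+x_4-x_3=(w_{034}-w_{024}+w_{023})-(w_{134}-w_{124}+w_{123})=0\,.
\end{align*}

Now we turn to the action. An expression such as $x\cdot z_{123}$ or
$u_{012}\cdot u'_{123}$, evaluated on each tetrahedron, defines a 3-cochain with values
in $\mathbb{Q}/\Z$. Let $x$ be any admissible colouring. Then
\begin{align*}
\delta(x\cdot z_{123})
&=x_0\cdot z_{234}-x_1\cdot z_{234}+x_2\cdot z_{134}-x_3\cdot z_{124}+x_4\cdot z_{123}\\
&=-x_2\cdot(z_{234}-z_{134}+z_{124})-x_4\cdot(z_{124}-z_{123})\,,\\[1mm]
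\delta(w_{012}\cdot x)
&=w_{123}\cdot x_0-w_{023}\cdot x_1+w_{013}\cdot x_2-w_{012}\cdot x_3+w_{012}\cdot x_4\\
&=-(w_{023}-w_{013}+w_{012})\cdot x_2-(w_{023}-w_{123})\cdot x_0\,.
\end{align*}
The brackets multiplying $x_2$ vanish by (\ref{Zpm}), and we obtain
\begin{equation}\label{rad}
\delta(x\cdot z_{123})=-x_4\cdot(d'z)_0\,,\qquad
\delta(w_{012}\cdot x)=-(d''w)_4\cdot x_0\,.
\end{equation}
Further, for arbitrary 2-cochains
$$
\delta(u_{012}\cdot u'_{123})
=u_{013}\cdot u'_{134}-(d''u)_4\cdot u'_{234}-u_{012}\cdot(d'u')_0\,.
$$
We take here $u=z$ or $b$ and $u'=b$ or $w$, and substitute
$$
(d''z)_4=z_{013}\,,\quad (d''b)_4=b_{013}-b_{012}\,,\quad
(d'b)_0=b_{134}-b_{234}\,,\quad (d'w)_0=w_{134}\,.
$$
This gives four more relations,
\begin{equation}\label{four}
\begin{aligned}
\delta(z_{012}\cdot b_{123})&=(d'z)_4\cdot(d'b)_0\,,\\
\delta(b_{012}\cdot w_{123})&=(d'b)_4\cdot(d''w)_0\,,\\
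\delta(b_{012}\cdot b_{123})&=(d'b)_4\cdot(d'b)_0+b\cup b\,,\\
\delta(z_{012}\cdot w_{123})&=(d'z)_4\cdot(d''w)_0-z\cup w\,.
\end{aligned}
\end{equation}
Substituting (\ref{fact}) in $x_4\cdot x_0$ we get nine terms. The five terms with
$d'z$ on the right or $d''w$ on the left are coboundaries by (\ref{rad}). The other
four appear in (\ref{four}). Since $\int_X\delta c=\int_Y c$, we arrive at (\ref{split}).

\subsection{Level surfaces and factorization of the colourings}\label{level}

The $(k-1)$-simplices of the link $L_v$ of a vertex $v$ are the pairs $(s,i)$, where
$s$ is a $k$-simplex of $X$ whose vertex number $i$ is $v$. The pairs with $i=k$ form
the {\it lower} link $L_v^-$, and those with $i=0$ form the {\it upper} link $L_v^+$.
Every other simplex of $L_v$ is the join of a lower face and an upper face.

The edges of $L_v^-$ are the triangles of $X$ with last vertex $v$, and the first
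condition in (\ref{Zpm}) is the cocycle condition on $L_v^-$. The same holds for the
second condition and $L_v^+$. Therefore
\begin{equation}\label{Zv}
Z^\pm=\bigoplus_v Z^1(L_v^\pm)\,.
\end{equation}
We write $z_v$ and $w_v$ for the components.

Consider the function on $L_v$ which is affine on the simplices, equal to $0$ on
$L_v^-$ and equal to $1$ on $L_v^+$. Its level set at $\frac12$ is a compact oriented
surface $\Sigma_v$, possibly empty or disconnected. It is closed if $v$ is interior.
The surface cuts $L_v$ into two parts which retract onto $L_v^-$ and $L_v^+$. Let
$\pi_\pm:\Sigma_v\to L_v^\pm$ be the restrictions of these retractions. As
$H^1(L_v)=H^2(L_v)=0$, the Mayer--Vietoris sequence gives an isomorphism
\begin{equation}\label{MV}
\pi_-^*+\pi_+^*:\ H^1(L_v^-)\oplus H^1(L_v^+)\ \longrightarrow\ H^1(\Sigma_v)\,.
\end{equation}

The disjoint union $\Sigma=\bigsqcup_v\Sigma_v$ has one cell
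$\Delta^{i-1}\times\Delta^{k-i-1}$ for each $k$-simplex of $X$ and each $0<i<k$.
Explicitly:
\begin{itemize}
\item Each triangle of $X$ is a vertex of $\Sigma$.
\item Each tetrahedron gives two edges. The edge $e'$ runs from $012$ to $013$, and
the edge $e''$ runs from $123$ to $023$.
\item Each 4-simplex gives the triangle $(012,013,014)$, the square
$(123,023,024,124)$ and the triangle $(234,134,034)$.
\end{itemize}
Thus a 2-cochain $u$ on $X$ is the same as a 0-cochain on $\Sigma$. Its coboundary $du$
on $\Sigma$ has the values $d'u$ on the edges $e'$ and $d''u$ on the edges $e''$.

To a colouring $x$ we assign the 1-cochain $\hat x$ on $\Sigma$ which takes the colour of
a tetrahedron on both of its edges $e',e''$. The cocycle conditions for $\hat x$ on
the three faces listed above read
$$
x_3=x_4+x_2\,,\qquad x_4+x_1=x_0+x_3\,,\qquad x_1=x_0+x_2\,.
$$
The middle one follows from the other two. So $\hat x$ is a cocycle exactly when $x$
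is admissible. We claim that the sequence
\begin{equation}\label{exact}
0\longrightarrow H^0(\Sigma)\longrightarrow Z^2\stackrel{d'}{\longrightarrow}\K
\stackrel{x\mapsto[\hat x]}{\longrightarrow}H^1(\Sigma)\longrightarrow0
\end{equation}
is exact. Indeed, the equation $\hat x=du$ means $x=d'u=d''u$, and this is
equivalent to $u\in Z^2$ and $x=d'u$. This proves exactness at $\K$ and, taking $x=0$,
at the preceding terms.

For surjectivity we compare $\widehat{d'z}$ with $dz$. They agree on $e'$, and on
$e''$ their difference is $d'z-d''z=-z_{012}$. This is the value of $\pi_-^*z$, because
$\pi_-$ collapses $e'$ and maps $e''$ onto the edge $01$ of the lower link with reversed
direction. Similarly $\widehat{d''w}-dw$ vanishes on $e''$ and equals $-w_{123}$ on $e'$.
Hence
\begin{equation}\label{classes}
\widehat{d'z}=dz+\pi_-^*z\,,\qquad \widehat{d''w}=dw-\pi_+^*w\,.
\end{equation}
By (\ref{Zv}) and (\ref{MV}) the classes of these cocycles generate $H^1(\Sigma)$. This
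completes the proof of (\ref{exact}). It also proves the factorization (\ref{fact}):
we subtract from $x$ a colouring $d'z+d''w$ with the same class, and the remainder has
the form $d'b$. Moreover,
\begin{equation}\label{count}
|\K|=|Z^2|\,\prod_v\frac{|H^1(\Sigma_v)|}{|H^0(\Sigma_v)|}\,.
\end{equation}

The terms with $z$ and $w$ in (\ref{fact}) cannot be omitted. In a barycentric
subdivision, for instance, $\Sigma_v$ is a torus at the barycentre of every interior
triangle.

\subsection{The partition function}\label{partition}

The map $(z,b,w)\mapsto x$ is a surjective homomorphism. Therefore a sum over $\K$
equals $|\K|$ times the average over independent, uniformly distributed $z_v$, $w_v$
and $b$. In the product $z\cup w=z_{012}\cdot w_{234}$ the last vertex of the first
triangle is the first vertex of the second one. So the first term in (\ref{split})
decomposes,
\begin{equation}\label{pairv}
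\int_X z\cup w=\sum_v(z_v,w_v)\,,\qquad
(z_v,w_v)=\sum_{\sigma}\epsilon(\sigma)\,z_{012}\cdot w_{234}\,,
\end{equation}
where the last sum runs over the 4-simplices with middle vertex $v$.

These 4-simplices correspond to the squares of $\Sigma_v$. The cellular map
$(\pi_-,\pi_+):\Sigma_v\to L_v^-\times L_v^+$ sends such a square to the product of the
edges $01$ and $34$. Its orientation is $\epsilon(\sigma)$ times a sign independent of
$\sigma$. The triangles of $\Sigma_v$ go to products of a point and a triangle, on which
the cross product of $z_v$ and $w_v$ vanishes. For an interior vertex we conclude that
$$
(z_v,w_v)=\pm\int_{\Sigma_v}\pi_-^*z_v\cup\pi_+^*w_v\,.
$$

The cup product pairing on $H^1(\Sigma_v)$ is perfect. It vanishes on each of the two
summands in (\ref{MV}), since the classes in one summand extend over a 3-manifold
bounded by $\Sigma_v$. Consequently it pairs $H^1(L_v^-)$ with $H^1(L_v^+)$ perfectly, and
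both groups have order $|H^1(\Sigma_v)|^{1/2}$. The average of $\e\big((z_v,w_v)\big)$ is
the inverse of this order. Together with the factor in (\ref{count}), an interior
vertex thus contributes
\begin{equation}\label{vertex}
\frac{|H^1(\Sigma_v)|^{1/2}}{|H^0(\Sigma_v)|}=n^{-\chi(\Sigma_v)/2}\,.
\end{equation}

For closed $X$ the term $\Theta_Y$ is absent, and we obtain
$$
\mathrm{M}_X=n^{-f_0-\frac12f_4-\frac12\chi(\Sigma)}\sum_{b\in Z^2}\e\Big(-\int_Xb\cup b\Big)
=n^{f_1-2f_0-\frac12f_4-\frac12\chi(\Sigma)}\,\Psi_X\,.
$$
By (\ref{euler}) the last exponent is $-2\chi(X)$. To pass to cohomology we use
(\ref{Psicoh}), which for empty $Y$ reads
$$
\Psi_X=\frac{|H^0(X)|}{|H^1(X)|}\sum_{h\in H^2(X)}\e\Big(-\int_Xh\cup h\Big)\,.
$$
Poincar\'e duality gives $|H^k(X)|=|H^{4-k}(X)|$, whence
$n^{\chi(X)}=|H^2(X)|\,|H^0(X)|^2/|H^1(X)|^2$. This proves (\ref{main}).

As an illustration take $S^4$ glued from two 4-simplices. Here $f_0=5$, $f_4=2$ and
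$|Z^2|=n^6$, and $\Sigma$ consists of three spheres. Formula (\ref{count}) gives
$|\K|=n^3$, as it should. The action vanishes, and $\mathrm{M}_X=n^{-3}$.

\subsection{Explicit values of the invariant}

Now let $A=\Z_N$. We abbreviate $\int_X h\cup h'$, taken with the ring product, by $hh'$.
Put $H=H^2(X;\Z_N)$. The task is to compute
$$
G=|H|^{-1/2}\sum_{h\in H}\omega^{-h^2}\,.
$$
Let $T$ be the torsion subgroup of $H^2(X;\Z)$, and let $\Lambda=H^2(X;\Z)/T$ be the
unimodular intersection lattice, of rank $b_2$. The torsion subgroup of $H^3(X;\Z)$ is
isomorphic to $T$, both being isomorphic to the torsion of $H_1(X;\Z)$. If $T$ has
$2^t$ elements killed by $2$, then $r=b_2+2t$.

Denote by $I$ and $I_0$ the images of $H^2(X;\Z)$ and of $T$ in $H$. The Bockstein map
identifies $H/I$ with the subgroup of $H^3(X;\Z)$ killed by $N$. Therefore
\begin{equation}\label{orders}
|H|=|I|\,|I_0|\,,\qquad |I|=N^{b_2}|I_0|\,.
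\end{equation}
The subgroup $I_0$ is orthogonal to $I$, and the pairing on $H$ is perfect. By
(\ref{orders}) we get $I_0^\perp=I$. Averaging the sum over the shifts of $h$ by $I_0$
we see that it reduces to the subgroup $J=\{h:\ 2h\in I\}$.

For odd $N$ we have $J=I$. Then (\ref{orders}) gives $G=G_\Lambda$, where $G_\Lambda$ is
the lattice Gauss sum (\ref{GL}). By (\ref{GL1}) this is the first line of
(\ref{values}).

For even $N$ let $\iota:H^2(X;\Z_2)\to H$ be induced by multiplication by $N/2$. The
Bockstein image of $\iota k$ equals that of $k$, and these images exhaust the elements
of $H^3(X;\Z)$ killed by $2$. Hence $J=I+\iota H^2(X;\Z_2)$ and $|J|=2^t|I|$. Since
$2\iota k=0$, we have for $u\in I$
$$
(u+\iota k)^2=u^2+\tfrac14N^2\,k^2 \pmod N\,.
$$
The last term is zero if $N\equiv0\bmod4$. If $N\equiv2\bmod4$ it contributes the
factor $(-1)^{k^2}=(-1)^{w_2k}$, by Wu's formula \cite{MS}. The average of this factor
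over $k$ is $1$ if $w_2=0$, that is if $X$ is spin, and it is $0$ otherwise. In the
latter case $G=0$. In all other cases (\ref{orders}) gives
$$
G=2^t\,G_\Lambda\,.
$$
The lattice of a spin manifold is even. Substituting (\ref{GL1}) for
$N\equiv0\bmod4$ and (\ref{GL2}) for $N\equiv2\bmod4$ we obtain the remaining lines of
(\ref{values}).

The examples mentioned in the Introduction are recovered. The value on
$\mathbb{CP}^2$ is $\bar g$ or $g$, according to the choice of orientation.

\section{Cobordism case}

\subsection{Collars and the boundary operator}\label{collars}

For a triangulated closed 3-manifold $Y$ we fix the standard prism triangulation of
$Y\times[0,1]$. We assume from now on that $X$ ends in this collar along each boundary
component, with $Y\times\{0\}$ on the boundary. The links of the boundary vertices, and
the way they meet $Y$, then depend on $Y$ only.

We repeat the calculation of Subsection \ref{partition}. If $v$ is interior, $z_v$ and
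$w_v$ vanish on all triangles of $Y$. So they enter neither $\Theta_Y$ nor the condition
$x|_Y=y$, and their contribution is again (\ref{vertex}). The average over the
variables at the boundary vertices is a kernel depending on $y$ and on $\beta=b|_Y$,
$$
t_Y(y,\beta)=\Big\langle\,\mathbf{1}\big[\,d'z+d'\beta+d''w=y\ \text{on}\ Y\,\big]\;
\e\Big(\sum_{v\in Y}(z_v,w_v)+\Theta_Y\Big)\Big\rangle\,.
$$
It does not depend on the part of $X$ outside the collar. The same is true for the
factors in (\ref{count}) with $v\in Y$. Let $\Sigma^\circ$ be the union of the surfaces at
the interior vertices. We obtain
$$
\mathrm{M}_X(y)=c_Y\,n^{\kappa(X)}\sum_\beta t_Y(y,\beta)\,\Psi_X(\beta)\,,\qquad
\kappa(X)=f_1^\circ-2f_0^\circ-\tfrac12f_4-\tfrac12\chi(\Sigma^\circ)\,,
$$
with a positive constant $c_Y$ which is a product over the components of $Y$.

To find $\kappa(X)$ we apply (\ref{euler}) to the double $DX$. Its Euler characteristic
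is $2\chi(X)$, because $\chi(Y)=0$. This gives
$$
2\kappa(X)+f_1(Y)-2f_0(Y)-\tfrac12\sum_{v\in Y}\chi\big(\Sigma_v(DX)\big)=-4\chi(X)\,.
$$
Thus $\kappa(X)+2\chi(X)$ depends on $Y$ only and is additive over its components. We
absorb the constants in the kernel and denote the resulting linear operator by
$\mathrm{T}_Y$. It is multiplicative under disjoint union, and its kernel is conjugated
when the orientation is reversed. For a cobordism from $Y$ to $Y'$ the result takes
the operator form
\begin{equation}\label{TPT}
\mathrm{M}_X=n^{-2\chi(X)}\;\mathrm{T}_{Y'}\,\Psi_X\,\mathrm{T}_Y^*\,.
\end{equation}
Adjoints refer to the standard scalar products on functions of $y$ and of $\beta$.

\subsection{Unitarity and the intertwining relation}

Let $C$ be the cylinder made of two collars of $Y$ glued along their inner ends, and put
$\mathrm{P}=\mathrm{M}_C$, $\Pi=\Psi_C$. Both operators are self-adjoint, by the mirror
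symmetry of $C$. Since $\Psi$ does not depend on the triangulation of the interior
(Appendix \ref{twoform}), $\Pi$ is a projector and $\Psi_X=\Pi\,\Psi_X\,\Pi$, with the
projectors of the two ends. Applying (\ref{TPT}) to $C$ and to $C\cup C$ we find
$$
\mathrm{P}=\mathrm{T}_Y\,\Pi\,\mathrm{T}_Y^*\,,\qquad
\mathrm{P}^2=\mathrm{M}_{C\cup C}=\mathrm{T}_Y\,\Pi^2\,\mathrm{T}_Y^*=\mathrm{P}\,.
$$
So $\mathrm{P}$ is a projector as well. The images of $\mathrm{P}$ and $\Pi$ are the two
state spaces. Gluing the ends of $C$ and using the closed case we get
\begin{equation}\label{trace}
\tr\mathrm{P}=\mathrm{M}_{Y\times S^1}=\Psi_{Y\times S^1}=\tr\Pi\,,
\end{equation}
so the state spaces have the same dimension.

Define $\mathrm{S}_Y$ as the restriction of $\mathrm{T}_Y$ to the image of $\Pi$. Then
$\mathrm{S}_Y\mathrm{S}_Y^*=\mathrm{P}$, and $\mathrm{S}_Y$ maps the image of $\Pi$ onto
that of $\mathrm{P}$. By (\ref{trace}) this map is bijective, and hence it is unitary.
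Formula (\ref{TPT}) becomes
$\mathrm{M}_X=n^{-2\chi(X)}\,\mathrm{S}_{Y'}\Psi_X\mathrm{S}_Y^*$. Multiplying by
$\mathrm{S}_Y$ on the right we obtain (\ref{equiv}).

\subsection{Explicit dimension of the state space}

The manifold $Y\times S^1$ is spin, its signature and Euler characteristic vanish, and
$r=2\dim H^1(Y;\Z_2)$. Therefore (\ref{values}) and (\ref{trace}) give for Kashaev's
model
\begin{equation}
\tr\mathrm{P}=
\begin{cases}
1, & N\text{ odd},\\
|H^1(Y;\Z_2)|, & N\text{ even}.
\end{cases}
\end{equation}
In particular all its state spaces are one-dimensional exactly when $N$ is odd.

\section{Summary}

An admissible colouring consists of a global part, given by a 2-cocycle, and of local
parts attached to the lower and upper links of the vertices. The local parts are
paired with each other by the intersection forms of the level surfaces, and they do
not interact with the cocycle. Summing over them changes only the normalization.

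In this way Kashaev's state sum has been identified with the two-form gauge theory,
both on closed manifolds and on cobordisms. On a closed manifold the invariant for
$\Z_N$ is determined by the Euler characteristic, the signature, the second Betti
number modulo~2 and the existence of a spin structure. Thus it is an invariant of the
oriented homotopy type and cannot distinguish smooth structures. After normalization
it takes at most nine values as a function of $\omega$.

We have treated finite groups only. The relations (\ref{fact}) and (\ref{split}) hold
for any abelian group with a bilinear pairing, but for the non-compact groups
appearing in \cite{K2} the sums require a regularization which is not discussed here.
We have also not addressed the comparison with the trisection invariants of
\cite{CCC}. For that problem (\ref{values}) supplies one side explicitly.

\appendix
\section*{Appendices}

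\section{Gauss sums}

For a primitive root of unity $\omega$ of order $N$ the classical evaluation
\cite{BEW} gives
\begin{equation}\label{gauss}
g\in\{\pm1,\pm i\}\quad(N\text{ odd})\,,\qquad
g\in\{\pm1\pm i\}\quad(4\mid N)\,,\qquad
g=0\quad(N\equiv2\bmod4)\,.
\end{equation}
For a unimodular lattice $\Lambda$ of rank $b_2$ and signature $s$ we put
\begin{equation}\label{GL}
G_\Lambda=N^{-b_2/2}\sum_{u\in\Lambda/N\Lambda}\omega^{-u^2}\,.
\end{equation}
This is multiplicative under orthogonal sums. It equals $\bar g$ for $\langle1\rangle$
and $g$ for $\langle-1\rangle$. The lattice $\Lambda\oplus\langle1\rangle\oplus\langle-1\rangle$
is odd and indefinite, hence it is an orthogonal sum of copies of $\langle\pm1\rangle$
\cite{MH}. If $g\ne0$ we can cancel the two added summands and obtain
\begin{equation}\label{GL1}
G_\Lambda=|g|^{b_2}\,\big(\bar g/|g|\big)^{s}\,,\qquad N\not\equiv2\bmod4\,.
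\end{equation}
Let $N=2N'$ with $N'$ odd, and let $\Lambda$ be even. Then $\omega^{u^2}=\omega'^{\,u^2}$,
where $\omega'=\omega^{N'+1}$ has order $N'$. So $G_\Lambda$ is $2^{b_2/2}$ times the
corresponding sum for $\omega'$. The signature of an even unimodular lattice is
divisible by $8$ \cite{MH}, and (\ref{GL1}) for $\omega'$ gives
\begin{equation}\label{GL2}
G_\Lambda=2^{b_2/2}\,.
\end{equation}

\section{Face numbers}

In a closed triangulated four-manifold each tetrahedron occurs twice as a face, so
$2f_3=5f_4$. The link of each edge is a 2-sphere. Adding the Euler characteristics of
these links we get $2f_1=3f_2-6f_3+10f_4$, and therefore $2f_1-3f_2+2f_3=0$. The list
of cells in Subsection \ref{level} gives $\chi(\Sigma)=f_2-2f_3+3f_4$. Consequently
\begin{equation}\label{euler}
f_1-2f_0-\tfrac12f_4-\tfrac12\chi(\Sigma)
=-2\chi(X)-\tfrac12(2f_1-3f_2+2f_3)=-2\chi(X)\,.
\end{equation}

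\section{Invariance of the two-form theory}\label{twoform}

We recall the standard argument. If the 1-cochain $a$ vanishes on $Y$, the shift
$b\to b+\delta a$ changes $b\cup b$ by the coboundary of
$a\cup b+b\cup a+a\cup\delta a$, which vanishes on $Y$. So the shift preserves
$\int_Xb\cup b$. The number of such coboundaries $\delta a$ is
$n^{f_1^\circ-f_0^\circ}|H^0(X,Y)|/|H^1(X,Y)|$. Hence
\begin{equation}\label{Psicoh}
\Psi_X(\beta)=n^{\frac12(f_0(Y)-f_1(Y))}\,\frac{|H^0(X,Y)|}{|H^1(X,Y)|}
\sum_{[b]}\e\Big(-\int_Xb\cup b\Big)\,,
\end{equation}
where the sum runs over the extensions of $\beta$ modulo these shifts. The classes
$[b]$ form a torsor over $H^2(X,Y)$, or else the set of them is empty.

Extend $\beta$ to a singular cocycle on $Y$. Restriction from singular to simplicial
cochains preserves the cup product and identifies the classes of singular extensions
with the classes $[b]$. The fundamental chains of two triangulations of $X$ that agree
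on $Y$ differ by a singular cycle. This cycle vanishes in $H_4(X,Y)$, and it is
therefore a boundary because $H_4(Y)=0$. So both chains give the same value of
$\int_Xb\cup b$, and (\ref{Psicoh}) does not depend on the triangulation of the interior.

\end{document}
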